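# A short proof of the intrinsic Harnack inequality for degenerate parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the intrinsic Harnack inequality of Avelin, Capogna, Citti and Nyström for equations of parabolic $p$-Laplace type, $p\ge2$, under doubling and a $(1,p)$-Poincaré inequality. The constants are stable as $p\to2$. The expansion of positivity and its iteration over scales are both replaced by one ordinary differential inequality for an average over a growing ball.

## 1. Introduction

### The theorem

Let $X=(X_1,\dots,X_q)$ be bounded Lipschitz vector fields on a smooth manifold, whose control distance $d$ induces the manifold topology. Let $\mu$ be a locally finite Borel measure that is absolutely continuous in charts. We write $|E|$ for the measure of $E$, with respect to $\mu$ or $\mu\otimes dt$, and $(f)_E$ for the mean of $f$ over $E$. The space $W^{1,p}$ consists of the $f\in L^p(\mu)$ with $Xf\in L^p(\mu)$.

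Fix $p\ge2$ and an open set $\Omega$ with compact closure. As in [1], assume that for $x\in\overline\Omega$, $0<s<R$, $B=B(x,s)$ and $f\in W^{1,p}(2B)$,

$$|2B|\le C_D|B|,\tag{D}$$

$$\big(|f-(f)_B|\big)_B\le C_P\,s\,\big(|Xf|^p\big)_{2B}^{1/p}.\tag{P}$$

We consider weak solutions $u\in L^p_{\rm loc}(W^{1,p}_{\rm loc})$ of

$$\partial_tu=-\sum_i X_i^*\mathcal A_i(x,t,u,Xu),\tag{1}$$

where $\mathcal A$ is a Carathéodory function with $\mathcal A(x,t,u,\xi)\cdot\xi\ge\mathcal A_0|\xi|^p$ and $|\mathcal A(x,t,u,\xi)|\le\mathcal A_1|\xi|^{p-1}$.

**Theorem** ([1, Theorem 1.1]). *There are $C_1,C_2,C_3\ge1$, depending only on $X,C_D,C_P,\mathcal A_0,\mathcal A_1,p$, with the following property. Let $u\ge0$ be a weak solution of (1) in $\Omega\times(0,T_0)$. For almost every $(x_0,t_0)$ with $u(x_0,t_0)>0$, and every $0<r\le R$, put $\theta=u(x_0,t_0)^{2-p}r^p$. If*

$$B(x_0,8r)\subset\Omega\quad\text{and}\quad(t_0-C_1\theta,\ t_0+C_1\theta)\subset(0,T_0),$$

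*then*

$$u(x_0,t_0)\le C_2\operatorname*{ess\,inf}_{B(x_0,r)\times(t_0+C_3\theta/2,\ t_0+C_3\theta)}u .$$

*The constants can be chosen independently of $p$ as $p\to2$.*

### Previous proofs

For $p=2$ the result goes back to Moser [15], and under doubling and Poincaré to Grigor'yan [8] and Saloff-Coste [17]. For $p>2$, DiBenedetto [2] treated the Euclidean model equation by comparison with explicit barriers. Measurable coefficients were handled by DiBenedetto, Gianazza and Vespri [3] and by Kuusi [14].

The simplest earlier route I know is that of [3], of which Düzgün, Mosconi and Vespri [5] give a streamlined account. Given local boundedness and energy estimates, it has six components:

1. De Giorgi's lemma.
2. Propagation in time of the measure of a level set.
3. A change of variables that compensates for the decay of the solution.
4. A shrinking lemma, based on De Giorgi's isoperimetric inequality.
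5. Selection of a point near which the solution is large.
6. Iteration over dyadic radii of the "expansion of positivity" given by 1–4, with control of the accumulated waiting times.

In metric spaces, component 2 uses the annular decay property. The usual proof of component 4 uses a Poincaré inequality with exponent below $p$, which comes from the Keith–Zhong theorem [11]; see [12].

The proof in [1] follows [14]. To the iterated expansion of positivity it adds a clustering lemma, two Moser iterations and a hot/cold alternative. Metric versions of the theorem were later proved by Herán [10] and, for doubly nonlinear equations, by Elenius [6], whose 2026 proof is again based on expansion of positivity.

### What is new

The theorem is known, and the contribution is the proof. **Components 2, 4 and 6 are replaced by a single differential inequality, Proposition 3.**

The change of variables in component 3 creates a nonnegative source term, which is normally discarded. We keep it and make it large. For a suitable function $h\in[0,1]$ of the rescaled solution, we follow its weighted mean $m=\langle h\rangle$ over a growing ball and use the identity

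$$m(1-m)=\langle(h-m)^2\rangle+\langle h(1-h)\rangle .$$

Diffusion controls the first term on the right, and the source controls the second. So $m$ rises to nearly $1$ and stays there while the ball grows from an arbitrarily small radius to the final one.

The only iteration of PDE estimates left is De Giorgi's lemma, which also gives local boundedness. The proof does not use annular decay, the Keith–Zhong theorem, clustering, a weak Harnack inequality or continuity of solutions. It treats $p=2$ and $p>2$ together. The auxiliary Theorems 1.2 and 1.3 of [1] are neither used nor reproved.

Several ideas are borrowed. Differentiating a weighted mean of a concave function of the solution goes back to Nash [16] and Moser [15]. Dividing by a decaying level and changing time is from [3, 14]. Our level and radius imitate the Barenblatt-type lower bounds of [2, 4]. The point selection is that of Krylov and Safonov [13], as used in [3, 5]. Lemmas 1 and 2 are standard, and we include their proofs.

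### Background used without proof

We use the product and chain rules in $W^{1,p}$, the Lebesgue differentiation theorem, and the $5r$-covering lemma. We also use two properties of the control distance.

- For $y\in\Omega$, $|Xd(\cdot,y)|\le L$ almost everywhere in $\Omega$, where $L$ depends only on $X$ near $\overline\Omega$ [7]. As in [1], this is the only source of the dependence on $X$.
- Every point of $B(y,\rho)$ can be reached from $y$, inside that ball, in at most $\lceil\rho/s\rceil$ steps of length at most $s$. This holds because $d$ is an infimum of lengths of curves.

## 2. Preliminaries

Constants $c,C>0$ depend only on the *data*: $C_D,C_P,L,\mathcal A_0,\mathcal A_1$ and an upper bound for $p$. Replacing $(d,X,t)$ by $(d/r,\,rX,\,t/r^p)$ preserves the data. So **we assume $r=1\le R$**.

### Geometry

For a ball $B=B(y,\rho)\subset\Omega$ with $\rho\le8$, put

$$w=\Big(1-\frac{d(\cdot,y)}{\rho}\Big)_+^{2p},\qquad \langle f\rangle=\langle f\rangle_\rho=\frac{\int fw\,d\mu}{\int w\,d\mu}.$$

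We need weak forms of three familiar consequences of (D) and (P); compare [9]. Direct proofs are in the Appendix.

**(G1) Volume.** There is $N=N(C_D)\ge1$ such that $|B(x,s)|\ge c(s/\rho)^N|B|$ for $x\in B$ and $0<s\le\rho$. In particular, $c|B|\le\int w\le|B|$.

**(G2) Sobolev.** If $\rho\le\frac12$ and $0\le f\in W^{1,p}$ has compact support in $B$, then

$$\int_B(f-1)_+^p\le C\,(f^2)_B^{1/N}\int_B\big(\rho^p|Xf|^p+f^p\big).$$

**(G3) Weighted Poincaré.** If $h\in W^{1,p}(B)$, $0\le h\le1$ and $0<\varepsilon<\frac1{20}$, then

$$\big\langle(h-\langle h\rangle)^2\big\rangle\le C\varepsilon+C_\varepsilon\big\langle\rho^p|Xh|^p\big\rangle^{1/p}.$$

### Solutions with a source

Call $z\in L^p_{\rm loc}(W^{1,p}_{\rm loc})$ a *solution with source* $g\in L^p_{\rm loc}$ if there is a measurable field $F$ such that

$$F\cdot Xz\ge\mathcal A_0|Xz|^p,\qquad|F|\le\mathcal A_1|Xz|^{p-1},\qquad\iint(-z\,\partial_t\varphi+F\cdot X\varphi)=\iint g\varphi$$

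for all compactly supported $\varphi\in L^p(W^{1,p})$ with $\partial_t\varphi\in L^2$. A solution of (1) has source $0$. If $z$ has source $g$, then $\text{const}\pm z$ has source $\pm g$.

Suppose $z$ has source $0$, the function $k(\tau)>0$ is smooth, and $t'(\tau)=k(\tau)^{2-p}$. Changing variables in the weak formulation shows that

$$v(x,\tau)=\frac{z(x,t(\tau))}{k(\tau)}\quad\text{is a solution with source}\quad-\frac{k'}{k}\,v .\tag{2}$$

Its field is $k^{1-p}F$, so $\mathcal A_0$ and $\mathcal A_1$ are unchanged. For constant $k$ this is the usual intrinsic scaling.

**Lemma 1 (energy inequality).** *Let $z$ be a solution with source $g$ in $U\times I$. Let $\Phi$ be convex on a closed interval containing the values of $z$. Assume that $\Phi'$ is Lipschitz and piecewise $C^1$, and that $\Phi''>0$ wherever $\Phi'\ne0$. Let $\zeta\ge0$ vanish for $x$ outside a compact subset of $U$, with $\zeta$, $X\zeta$ and $\partial_t\zeta$ bounded. Then $t\mapsto\int\Phi(z)\zeta^p$ has a locally absolutely continuous representative, and for almost every $t$,*

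$$\begin{aligned}\frac d{dt}\int\Phi(z)\zeta^p+\frac{\mathcal A_0}2\int\Phi''(z)|Xz|^p\zeta^p\le{}&\int\Phi(z)\,\partial_t\zeta^p+\int g\,\Phi'(z)\zeta^p\\&+C\int_{\{\Phi'(z)\ne0\}}\frac{|\Phi'(z)|^p}{\Phi''(z)^{p-1}}|X\zeta|^p .\end{aligned}$$

*Proof.* Let a subscript $\epsilon$ denote convolution in time with an even mollifier. Test with $(\Phi'(z_\epsilon)\zeta^p\chi)_\epsilon$, where $\chi\in C_c^\infty(I)$. The time term equals $-\iint\Phi(z_\epsilon)\,\partial_t(\zeta^p\chi)$. Along a subsequence, $\Phi'(z_\epsilon)\to\Phi'(z)$ locally in $L^p(W^{1,p})$, because $Xz=0$ almost everywhere on each level set of $z$. Hence, in distributions,

$$\frac d{dt}\int\Phi(z)\zeta^p=\int\Big[\Phi(z)\partial_t\zeta^p+g\Phi'(z)\zeta^p-\Phi''(z)\zeta^pF\cdot Xz-p\,\Phi'(z)\zeta^{p-1}F\cdot X\zeta\Big].$$

The right side is locally integrable in $t$. Now use the bounds on $F$ and apply Young's inequality to the last term. ∎

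### De Giorgi's lemma

Let $z^*(x,t)$ be the infimum of $\operatorname{ess\,sup}_Vz$ over all neighbourhoods $V$ of $(x,t)$. The function $z^*$ is upper semicontinuous. Also $z\le z^*$ almost everywhere: for each rational $\ell$, the set $\{z^*<\ell\}$ is a countable union of open sets on which $z\le\ell$ almost everywhere. Put

$$Q^k_\rho(y,s)=B(y,\rho)\times(s-k^{2-p}\rho^p,\ s+k^{2-p}\rho^p).$$

**Lemma 2.** *There is $\nu>0$, depending only on the data, with the following property. Let $B(y,\rho)\subset\Omega$, $\rho\le\frac12$ and $k>0$. Let $z$ be a solution with source $g\le0$ near the closure of $Q=Q_\rho^k(y,s)$. If $(z_+^p)_Q\le\nu k^p$, then $z^*(y,s)\le k/4$.*

*Proof.* The inequality in (G2) is scale invariant, so we may normalize $k=\rho=|B(y,\rho)|=1$ and $s=0$. For $j\ge0$ set

$$r_j=\tfrac12+2^{-j-1},\qquad Q_j=B(y,r_j)\times(-r_j,1),\qquad k_j=\tfrac14(1-2^{-j}),\qquad e_j=2^{-j-4},$$

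so that $k_{j+1}=k_j+2e_j$. Let

$$U_j=\iint_{Q_j}(z-k_j)_+^p,\qquad z_j=(z-k_j-e_j)_+ .$$

Note that $z_j^2\le e_j^{2-p}(z-k_j)_+^p$.

Take a cutoff $0\le\zeta\le1$ that equals $1$ on $Q_{j+1}$, has compact spatial support in $B(y,r_j)$, vanishes for $t\le-r_j$, and satisfies $|X\zeta|+|\partial_t\zeta|\le C2^j$. Lemma 1 with $\Phi(z)=z_j^2/2$ gives

$$\operatorname*{ess\,sup}_{|t|<1}\int z_j^2\zeta^p+\iint_{Q_j}|Xz_j|^p\zeta^p\le C2^{jp}U_j .$$

Therefore $f=z_j\zeta^{p/2}/e_j$ satisfies

$$\operatorname*{ess\,sup}_{|t|<1}\int f^2+\iint_{Q_j}(|Xf|^p+f^p)\le C4^{jp}U_j .$$

On $Q_{j+1}$ we have $(z-k_{j+1})_+=e_j(f-1)_+$. Integrating (G2) in time gives

$$U_{j+1}\le Cb^jU_j^{1+1/N},\qquad b=16^p .$$

We have $U_0\le2\nu$. If $C(2\nu)^{1/N}\le b^{-N}$, induction gives $U_j\le b^{-jN}U_0\to0$. Thus $z\le\frac14$ almost everywhere in $B(y,\frac12)\times(-\frac12,1)$. ∎

## 3. The differential inequality

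Define the concave nondecreasing function

$$H(s)=3s-2s^{3/2}\quad(0\le s\le1),\qquad H(s)=1\quad(s\ge1).$$

For $0<s<1$ and $\sigma=\sqrt s$,

$$H=\sigma^2(3-2\sigma),\qquad1-H=(1-\sigma)^2(1+2\sigma),\qquad H'=3(1-\sigma),\qquad H''=-\frac3{2\sigma}.$$

Since $p\ge2$, these formulas give, on $(0,1)$,

$$(H')^p\le C|H''|,\qquad\frac{(H')^p}{|H''|^{p-1}}=3(2\sigma)^{p-1}(1-\sigma)^p\le C\sqrt{sH'} .\tag{3}$$

They also give, for all $s\ge0$,

$$H(1-H)\le2sH',\qquad(1-s)_+^p\le4(1-H).\tag{4}$$

**Proposition 3.** *For every $\delta\in(0,\frac12)$ there is $a\in(0,\frac12]$, depending only on $\delta$ and the data, with the following property. Put $\rho(\tau)=(a\tau)^{1/p}$, and let $0<\tau_0<\tau_1$ with $\rho(\tau_1)=6$. Let $B(y,7)\subset\Omega$. Let $v$ be a solution with source $v/(a^2\tau)$ in $B(y,7)\times(\tau_0,\tau_1)$, with $\operatorname{ess\,inf}v>0$. Let $m$ be the continuous representative of*

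$$m(\tau)=\big\langle H(v(\cdot,\tau))\big\rangle_{\rho(\tau)} .$$

*If $\limsup_{\tau\downarrow\tau_0}m(\tau)>\delta$, then $m(\tau)\ge1-\delta$ whenever $2\tau_0\le\tau<\tau_1$.*

*Proof.* The constants $c,C$ below do not depend on $a$ or $\delta$. Write $B=B(y,\rho(\tau))$ and

$$h=H(v),\qquad E=\langle\rho^p|Xh|^p\rangle,\qquad S=\langle vH'(v)\rangle,\qquad W=\int w .$$

The weight is $w=\zeta^p$ with $\zeta=(1-d(\cdot,y)/\rho)_+^2$. Since $\rho'/\rho=1/(p\tau)$,

$$|X\zeta|^p\le C\rho^{-p}\sqrt w,\qquad0\le\partial_\tau w\le\frac2\tau\mathbf 1_B .$$

By (G1), it follows that $0\le W'\le CW/\tau$.

Apply Lemma 1 with $\Phi=-H$, which is allowed because $v$ is bounded away from $0$. It shows that $m$ is locally absolutely continuous. Using (3) and dropping the term $\int h\,\partial_\tau w\ge0$, we get

$$\frac d{d\tau}\int hw\ \ge\ c\int|Xh|^pw+\frac1{a^2\tau}\int vH'(v)\,w-\frac C{\rho^p}\int_B\sqrt{vH'(v)\,w}.$$

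By Cauchy–Schwarz and (G1), the last integral is at most $(|B|\,WS)^{1/2}\le CW\sqrt S$. The left side equals $Wm'+W'm$. Multiplying by $\rho^p/W=a\tau/W$ gives

$$a\tau\,m'\ge cE+\frac Sa-C\sqrt S-Ca .$$

Now $C\sqrt S\le S/(2a)+C^2a/2$. Also $S/(2a)\ge S\ge\frac12\langle h(1-h)\rangle$ by (4). Hence

$$a\tau\,m'\ \ge\ c\,\big(E+\langle h(1-h)\rangle\big)-Ca .\tag{5}$$

At almost every time with $\delta<m<1-\delta$, (G3) gives

$$\frac\delta2\le m(1-m)=\langle(h-m)^2\rangle+\langle h(1-h)\rangle\le C\varepsilon+C_\varepsilon E^{1/p}+\langle h(1-h)\rangle .$$

Fix $\varepsilon$ with $C\varepsilon\le\delta/4$. Then $E+\langle h(1-h)\rangle\ge\eta$, where $\eta>0$ depends only on $\delta$ and the data. Choose $a$ so small that $c\eta-Ca\ge2a$, with the constants of (5). We obtain

$$m'(\tau)\ge\frac2\tau\qquad\text{almost everywhere on }\{\delta<m<1-\delta\}.$$

In particular, $\min\{\max\{m,\delta\},1-\delta\}$ is nondecreasing, so $m>\delta$ throughout $(\tau_0,\tau_1)$. If $m(\tau)<1-\delta$, then $\delta<m<1-\delta$ on all of $(\tau_0,\tau)$. Integration then gives $1\ge2\log(\tau/\tau_0)$, so $\tau\le\sqrt e\,\tau_0<2\tau_0$. ∎

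## 4. Proof of the theorem

Let $(x_0,t_0)$ be a point where $0<u(x_0,t_0)\le u^*(x_0,t_0)$. The second inequality excludes only a null set, which does not depend on $r$. By a time translation and (2) with constant $k$, we may assume that $t_0=0$ and $u(x_0,0)=1$. Thus $u\ge0$ is a solution in $B(x_0,8)\times(-C_1,C_1)$ and $u^*(x_0,0)\ge1$.

**Constants.** Steps 2 and 3 produce constants $c_*$ and $C_*$ that depend only on the data. Fix $0<\delta<\min\{\frac12,\,c_*,\,\nu/C_*\}$ and take $a$ from Proposition 3. Put

$$\gamma=\frac p{a^2}\ge8,\qquad\lambda=p+\gamma(p-2),\qquad T=\frac{p\,\gamma^{\gamma(p-2)}}{a\lambda},\qquad C_1=(6^\lambda+2)T .$$

Since $\gamma^{\gamma(p-2)}\ge1+\gamma(p-2)\ge\lambda/p$, we have $T\ge1/a\ge2$.

**Step 1: a small ball where $u$ is large.** Let $D(x,t)=\max\{d(x,x_0),|t|^{1/p}\}$. Fix $(x,t)$ with $D(x,t)\le1$. Since $u\in L^p_{\rm loc}$, the mean of $u^p$ over $Q^k_{1/2}(x,t)$ is $O(k^{p-2})$ as $k\to\infty$. Lemma 2 with $k$ large therefore shows that $u^*(x,t)<\infty$.

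Hence the upper semicontinuous function $(1-D)^\gamma u^*$ attains a finite maximum on the compact set $\{D\le1\}$, say at $(y,t_1)$. The maximum is at least $1$. Put

$$k_0=u^*(y,t_1),\qquad\rho_0=\frac{1-D(y,t_1)}\gamma\in\big(0,\tfrac18\big].$$

Then $d(y,x_0)<1$ and

$$k_0\ge(\gamma\rho_0)^{-\gamma}\ge1.\tag{6}$$

On $Q=Q^{k_0}_{\rho_0/2}(y,t_1)$ we have $D\le D(y,t_1)+\rho_0/2<1$. Maximality and Bernoulli's inequality give

$$u^*\le\Big(1-\frac1{2\gamma}\Big)^{-\gamma}k_0\le2k_0\quad\text{on }Q .$$

The solution $z=u-k_0/2$ has $z^*(y,t_1)>k_0/4$. By Lemma 2,

$$\nu k_0^p<(z_+^p)_Q\le(2k_0)^p\,\frac{|Q\cap\{u>k_0/2\}|}{|Q|}.$$

So for a set of times $t_2\in(-1,1)$ of positive measure,

$$\big|B(y,\rho_0/2)\cap\{u(\cdot,t_2)>k_0/2\}\big|\ge2^{-p}\nu\,|B(y,\rho_0/2)| .\tag{7}$$

Fix such a $t_2$ that is also a Lebesgue point of $t\mapsto u(\cdot,t)\in L^1(B(y,1))$.

**Step 2: let the ball grow.** Put $\rho(\tau)=(a\tau)^{1/p}$, and define $\tau_0,\tau_1$ by $\rho(\tau_0)=\rho_0$ and $\rho(\tau_1)=6$. Set

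$$k(\tau)=(\gamma\rho(\tau))^{-\gamma},\qquad t(\tau)=t_2+T\big(\rho(\tau)^\lambda-\rho_0^\lambda\big).$$

The choices of $\gamma$, $\lambda$ and $T$ give $t'=k^{2-p}$ and $-k'/k=1/(a^2\tau)$. Moreover,

$$|t(\tau)-T\rho(\tau)^\lambda|\le1+T/2\le T,\tag{8}$$

so $|t(\tau)|<C_1$ on $[\tau_0,\tau_1]$. For $\epsilon>0$ let

$$v(x,\tau)=\frac{u(x,t(\tau))+\epsilon}{k(\tau)} .$$

By (2), $v$ is a solution with source $v/(a^2\tau)$ in $B(y,7)\times(\tau_0,\tau_1)$. It is bounded away from $0$.

On the set in (7) we have $v(\cdot,\tau_0)\ge\frac12$ by (6), and hence $H(v(\cdot,\tau_0))\ge\frac12$. The weight of $B(y,\rho_0)$ is at least $4^{-p}$ there. Therefore

$$\big\langle H(v(\cdot,\tau_0))\big\rangle_{\rho_0}\ge\frac{8^{-p}\nu}{2C_D}\ge c_*>\delta,$$

where $c_*>0$ depends only on the data.

Since $t_2$ is a Lebesgue point and $H$ is Lipschitz, the mean of $m$ over $(\tau_0,\tau_0+s)$ tends to the left side as $s\downarrow0$. Proposition 3 therefore applies, and gives

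$$\big\langle1-H(v(\cdot,\tau))\big\rangle_{\rho(\tau)}\le\delta\qquad\text{for almost every }\tau\in(2\tau_0,\tau_1).\tag{9}$$

**Step 3: the pointwise bound.** Let $x\in B(y,2)$ and $3\le\rho(\tau)\le5$, and put $Q'=Q^1_{1/2}(x,\tau)$. On the time interval of $Q'$, the quantity $\rho^p$ differs from $\rho(\tau)^p$ by at most $\frac14$, so $\frac{11}4\le\rho\le\frac{21}4$. This interval therefore lies in $(2\tau_0,\tau_1)$, and $w\ge11^{-2p}$ on $Q'$. By (4), (G1) and (9),

$$\big((1-v)_+^p\big)_{Q'}\le C_*\delta\le\nu,$$

where $C_*$ depends only on the data.

The function $1-v$ is a solution with nonpositive source. Lemma 2 gives $(1-v)^*(x,\tau)\le\frac14$. Hence $v\ge\frac34$ almost everywhere in $B(y,2)\times\{3\le\rho\le5\}$.

Let $\epsilon\to0$. Since $B(x_0,1)\subset B(y,2)$, (8) yields

$$u\ge\tfrac34(5\gamma)^{-\gamma}\quad\text{almost everywhere in }B(x_0,1)\times\big((3^\lambda+1)T,\ (5^\lambda-1)T\big).$$

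Since $\lambda\ge2$, we have $2(3^\lambda+1)<5^\lambda-1$. The inequality of the theorem follows with $C_2=2(5\gamma)^\gamma$ and any

$$C_3\in\big[\,2(3^\lambda+1)T,\ (5^\lambda-1)T\,\big].\tag{10}$$

**Stability as $p\to2$.** The numbers $\nu,c_*,C_*,\delta,a$ depend on $p$ only through an upper bound, so we can fix them for all $p\in[2,3]$. Then $C_1$ and $C_2$ are bounded on this range and may be replaced by their suprema. As $p\to2$ we have $\lambda\to2$ and $T\to1/a$, so the interval in (10) tends to $[20/a,\,24/a]$. Thus $C_3=22/a$ works for all $p\ge2$ close to $2$. ∎

## Appendix. Proofs of (G1)–(G3)

Recall that (D) and (P) hold for all radii below $1$.

**Proof of (G1).** Let $N=\max\{1,\log_2C_D\}$. If $\rho<1$, use $B\subset B(x,2\rho)$ and iterate (D).

If $1\le\rho\le8$, the same iteration reduces the claim to $|B|\le C|B(x,\frac14)|$. Call a ball *small* if it has radius $\frac14$ and its centre lies in $B$. Every point of $B$ is reached from $y$, inside $B$, in at most $32$ steps of length at most $\frac14$. So by (D) all small balls have comparable measure.

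For $x'\in B$, a maximal $\frac14$-separated subset of $B\cap B(x',\frac12)$ has at most $C$ points, again by (D). Thus $C$ small balls cover $B\cap B(x',\frac12)$. By induction on the number of steps, $C^{32}$ small balls cover $B$. ∎

**Proof of (G2).** Assume $f\not\equiv0$ and extend $f$ by zero. Let $J=\int_B(\rho^p|Xf|^p+f^p)$. For $\ell>0$ put

$$s=\rho\,\big(C_0\,\ell^{-2}(f^2)_B\big)^{1/N},$$

where $C_0$ is a large constant. We claim that

$$\ell^p\,|\{f>\ell\}|\le C\,(s/\rho)\,J.\tag{11}$$

If $s\ge\rho/10$, this is Chebyshev's inequality. Otherwise, let $x\in B$ be a Lebesgue point with $f(x)>\ell$, and put $B_i=B(x,2^{-i}s)$. By Cauchy–Schwarz and (G1), $(f)_{B_0}\le\ell/2$ if $C_0$ is large enough. By (D) and (P),

$$\frac\ell2\le\sum_{i\ge0}\big|(f)_{B_{i+1}}-(f)_{B_i}\big|\le Cs\sum_{i\ge0}2^{-i}\big(|Xf|^p\big)_{2B_i}^{1/p}.$$

So some ball $B'=2B_i$ satisfies $\ell^p|B'|\le Cs^p\int_{B'}|Xf|^p$. The $5r$-covering lemma and (D) give $\ell^p|\{f>\ell\}|\le C(s/\rho)^pJ$, which implies (11).

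Finally, by (11),

$$\int(f-1)_+^p\le p\int_1^\infty\ell^{p-1}|\{f>\ell\}|\,d\ell\le C\,(f^2)_B^{1/N}J\int_1^\infty\ell^{-1-2/N}\,d\ell .\qquad∎$$

**Proof of (G3).** Put $s=\varepsilon\rho$, $U=B(y,\rho-5s)$ and $e=\langle\rho^p|Xh|^p\rangle^{1/p}$. For $x\in U$ write $h_x=(h)_{B(x,2s)}$. We have $w\ge\varepsilon^{2p}$ on $B(x,4s)\subset B$, and $|B(x,s)|\ge c\varepsilon^N|B|$ by (G1). So (P) gives

$$\big(|h-h_x|\big)_{B(x,2s)}\le C_\varepsilon e.\tag{12}$$

If $x,x'\in U$ and $d(x,x')\le s$, then $B(x,2s)$ and $B(x',2s)$ both contain $B(x,s)$. Hence (12) gives $|h_x-h_{x'}|\le C_\varepsilon e$. Taking at most $\lceil1/\varepsilon\rceil$ steps from $y$ inside $U$, we see that (12) also holds with $h_y$ in place of $h_x$.

By (G1), a maximal $2s$-separated subset of $U$ has at most $C_\varepsilon$ points. Summing over it gives $\int_U|h-h_y|\le C_\varepsilon e\,|B|$. Outside $U$ we have $w\le5\varepsilon$. Since $|h-h_y|\le1$,

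$$\big\langle(h-\langle h\rangle)^2\big\rangle\le\big\langle(h-h_y)^2\big\rangle\le\big\langle|h-h_y|\big\rangle\le C\varepsilon+C_\varepsilon e .\qquad∎$$
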